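# The unordered 3-CNF game is solved in polynomial time when Falsifier moves last

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the unordered CNF game, Falsifier and Satisfier alternately choose a variable and give it a truth value. Galliot, Gravier and Sivignon solved the game in polynomial time on positive 3-CNF formulas, where it is the Maker-Breaker game of rank 3. We allow negations. We give a polynomial-time algorithm for all 3-CNF formulas when Falsifier has the last move. When Satisfier has the last move, the algorithm applies provided that no two clauses have opposite signs on two common variables. Both cases contain the Maker-Breaker theorem. We also disprove the conjectured characterization of Falsifier's wins by obstacles that appear within a bounded number of rounds. What it misses is zugzwang, which we characterize and detect.

## 1 Introduction

**Unordered CNF games.** Two players take turns choosing an unassigned variable of a CNF formula and a value for it. Satisfier wins if the formula ends up true, and Falsifier wins otherwise. Unless stated otherwise Falsifier starts, so she moves last exactly when the number of variables is odd. On positive formulas this is the Maker-Breaker game, with Falsifier as Maker. With negations, an extra move can hurt Satisfier, and it matters who moves last [RW22].

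**Our problem.** A conjecture of Rahman and Watson [RW20], as formulated in [GGS, Conjecture 1.1], has two parts.

1. The game is solvable in polynomial time on 3-CNF formulas.
2. There is a constant $r$ such that Falsifier wins if and only if she can force an *obstacle* to be present after at most $r$ full rounds.

An obstacle is a clause of size at most 1, certain pairs of 2-clauses on the same variables, or a *manriki*, that is, two 2-clauses linked by a chain.

**Previous work.** The game goes back to Schaefer [Sch78]. It is tractable on 2-CNF formulas [RW18], and PSPACE-complete on positive 4-CNF formulas [Gal25]. In width 3, Kutz [Kut05] solved the positive formulas in which two clauses share at most one variable. Rahman and Watson [RW20] solved the formulas in which each 3-clause has a variable occurring nowhere else. Galliot, Gravier and Sivignon [GGS] proved both parts of the conjecture for all positive formulas. Faster algorithms have since been found for particular Maker-Breaker games [BS26]. We know of no further tractable class with negations.

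**Our approach and results.** A *double clash* is a pair of clauses, one containing two literals $p,q$ and the other containing $\neg p,\neg q$. We prove part 1 under the following hypothesis.

> **(H)** Falsifier has the last move, or the formula has no double clash.

Thus one of the two parities is settled without restriction. For the other parity we cover, among others, all positive formulas and all formulas in which two clauses share at most one variable. We also show that part 2 is false. Part 1 remains open when Satisfier moves last and there is a double clash.

The proof does not use the theorem of [GGS], but it borrows several ideas. Manrikis come from [RW20]. Intersecting threats and choosing an extremal reply come from [GGS]. Our islands are a version of those of [GGS23], and we merge them in the manner of Edmonds' blossoms [Edm65].

Section 2 gives the basic wins for Falsifier. Section 3 introduces islands and states the main results. Section 4 studies cycles in an island, Section 5 proves the main results, and Section 6 concludes.

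## 2 Definitions and basics

### 2.1 Robust formulas

Clauses have at most three literals, on distinct variables, and a formula may have unused variables. We often use one letter for a variable and for a chosen literal on it. To *play* a literal is to make it true. The formula left after playing $x$ and $y$ is $\phi[x,y]$. A *subformula* is obtained by deleting clauses and unused variables. We write $\phi-S$ for the subformula formed by the clauses that avoid a set $S$ of variables.

In the *free game*, Falsifier starts and may pass at any turn, while Satisfier may not pass. A formula is *robust* if Satisfier wins the free game. He then also wins it as first player.

The *trace* of $\phi$ on $S$ consists of the clauses meeting $S$, stripped of their literals outside $S$. We call $S$ a *robust part* if this trace is robust. A formula is *calm* if it has no empty clause and some robust part contains all variables of its clauses of size at most 2.

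**Lemma 2.1.**

(a) *Robustness is preserved by taking subformulas, lengthening clauses and adding unused variables. Robust parts restrict to subformulas, so subformulas of calm formulas are calm.*

(b) *Let $S$ be a robust part. Then $\phi$ is robust if and only if $\phi-S$ is. In the ordinary game, deleting the clauses that meet $S$ does not change the outcome, whoever starts.*

*Proof.* (a) Satisfier keeps his strategy. He treats moves on new variables as passes. He imagines his own moves on missing variables, each followed by a pass.

(b) In the free game he answers on the side, $S$ or its complement, where Falsifier has just played. If he cannot, he moves on an unfinished side as if she had passed there.

In the ordinary game, two extra unused variables never change the outcome, because the winner can answer one with the other. So suppose that he wins $\phi-S$ with $S$ replaced by $|S|\bmod 2$ imaginary variables. He answers moves in $S$ inside $S$ whenever possible. If she takes the last variable of $S$, he treats this as a move on the imaginary variable. If he needs the imaginary variable, or only $S$ remains, he moves in $S$ as if she had passed. The converse implications hold by deletion of clauses. ∎

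### 2.2 Chains, bridges and cycles

An *edge* is the variable set of a 3-clause. A clause is *over* a pair of variables if it contains both. Two clauses over a pair *agree* if they have the same literals on it.

A *chain from* $P_0$, where $P_0$ is a pair or a single variable, is a sequence $P_0,P_1,\dots,P_k$ of disjoint sets such that, for $i\ge1$, $P_i$ is a pair and $e_i=\{u_i\}\cup P_i$ is an edge with $u_i\in P_{i-1}$. The $u_i$ are its *junctions*, and $P_0,\dots,P_{k-1}$ are its *earlier pairs*. The chain is *rooted* if $P_0$ carries a 2-clause.

The *contact* of a chain with a set $X$ is the intersection of $X$ with the first pair that meets $X$. A chain *splits* a set $X$ of one or two variables if only its last pair meets $X$, and does so in one variable. Chains can be read backwards: if a chain from a pair $P$ splits $X$, then the same edges form a chain from $X$ that splits $P$.

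A *bridge* from $p$ to $q$ is a chain from $p$ whose last pair contains $q$. A *cycle* consists of $k\geq2$ edges $\{v_i,t_i,v_{i+1}\}$, with indices modulo $k$ and all $v_i,t_i$ distinct. The $v_i$ are its *junctions* and the $t_i$ its *outer variables*. Once a clause is chosen on each edge, a junction is *alternating* if its two literals are opposite.

A *manriki* is a rooted chain that splits the pair of another 2-clause. A Satisfier who faces a manriki must play on one of its variables.

Given a 2-clause $(a\vee b)$, Falsifier can give $a$ either value and keep the move: $\neg a$ forces the reply $b$, and $\neg b$ forces $a$. Repeating this along a rooted chain, she can *force* any chosen clause on $e_k$ down to a 2-clause on $P_k$, while only earlier pairs get assigned. In particular, a robust part containing the variables of a 2-clause contains every chain from that clause. Otherwise she could force a unit clause in the trace.

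### 2.3 Basic wins for Falsifier

A position is *lost* if Falsifier, to move, wins the free game, and also wins the ordinary game under (H).

**Lemma 2.2.** *A position containing a 2-clause $(a\vee b)$ is lost if it also contains one of the following:*

- **(M)** *a manriki starting from that clause;*
- **(A)** *a clause over $\{a,b\}$ that disagrees with it;*
- **(B)** *a bridge from $a$ to $b$ with $\neg a$ on its first edge or $\neg b$ on its last edge;*
- **(C)** *a cycle that has $a$ as a junction and avoids $b$.*

*The same holds if $(a\vee b)$ can be obtained by forcing along a chain whose earlier pairs avoid the configuration.*

*Proof.* (M) She forces up to the last pair, then sets the shared variable so as to leave a unit clause.

(A) If the other clause contains $a$ and $\neg b$, she plays $\neg a$. After the forced reply $b$, that clause has at most one literal left. If it contains $\neg a$ and $\neg b$, she falsifies its third literal, if any, and waits. There is a double clash, so she can pass or has the last move. Hence he is the first to play on $a$ or $b$, which leaves a unit clause.

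(B) Length 1 is (A). If only one end has the wrong sign, one forcing move shortens both end clauses and creates a manriki. So suppose that both have the wrong sign.

If some inner junction is not alternating, she falsifies it. Both new 2-clauses form manrikis with $(a\vee b)$, so he must play $a$ or $b$. This shortens an end clause, and leaves a unit clause or a manriki.

Otherwise she reduces the first clause to $(\neg a\vee v)$, where $v$ is the next junction. He must play on $a$, $b$ or $v$. The replies $b$ and $v$ shorten the last and the second clause respectively, and create a manriki. The other four replies leave a unit clause.

(C) If $a$ is not alternating, she forces it false and creates a manriki. Suppose that it is alternating.

If another junction is not, she falsifies that junction. The two new 2-clauses and $(a\vee b)$ form three manrikis, with only $a$ in common. Either value of $a$ leaves a unit clause or a manriki.

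If all junctions alternate, she reduces the clause containing $\neg a$ to $(\neg a\vee v)$, where $v$ is its other junction. The reply $b$ leaves (B), the reply $v$ creates a manriki, and the other replies on $a,b,v$ leave a unit clause. ∎

Two 3-clauses on the same edge that differ in one sign can be replaced by their two common literals. If they differ in exactly two signs, she falsifies the common literal and waits as in (A). So we assume from now on that **each edge carries one clause or two complementary clauses**.

## 3 Islands

### 3.1 The decomposition

An *island* with *entry* $P$ is a set $I$ containing the pair $P$ such that every set of one or two variables of $I$, other than $P$, is split by a chain from $P$ inside $I$. It is *proper* if $I\ne P$.

A *decomposition* of a formula is a forest of disjoint islands with three properties:

- The entries of the top islands are the pairs of the 2-clauses.
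- Every other entry forms an edge with a variable of the parent island.
- Every edge that meets an island lies inside it or contains the entry of some island.

By induction on its length, a rooted chain enters an island only through its entry. So no rooted chain splits an entry. Every other pair that meets an island is split by a rooted chain: go down the forest to a highest island meeting the pair. We also get:

> **Containment.** If a rooted chain ends with the entry of an island $M$, and its earlier pairs avoid $M$, then $M$ lies in one island of the decomposition.

Indeed, every other pair inside $M$ is split by a rooted chain, so it is not an entry.

An island is *plain* if all clauses over its entry agree. Their two common literals then form its *root*. Its *island formula* consists of the root and of the clauses inside the island that are not over the entry.

**Proposition 3.1.** *In polynomial time, one can either establish that a position is lost or find a decomposition in which every island has one of these types.*

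(i) *It is plain, with root $(p\vee q)$, and $\neg p,\neg q$ do not occur in its island formula. If it is proper, it contains a bridge from $p$ to $q$ of length at least 2.*

(ii) *It is a pair contained in a single edge, which carries two clauses.*

(iii) *It is a pair $P$ contained in exactly two edges $P\cup\{a\}$ and $P\cup\{b\}$, where $(a\vee b)$ is the root of a plain island. Any two clauses on these different edges that disagree on $P$ contain the literals $a$ and $b$.*

*Proof.* A clause of size at most 1 loses, and so do two overlapping 2-clauses. Otherwise, start with the pairs of the 2-clauses as islands. Let $e$ be an edge violating the third property.

If $e$ has just one variable in the current islands, its other two variables form a new island. If $e$ meets two different trees, each tree contains a rooted chain that meets $e$ in a single variable of its last pair. Together with $e$, these chains form a manriki.

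Otherwise, take the islands that meet $e$ and their lowest common ancestor $I_0$. Merge $e$, these islands and all islands on their paths to $I_0$, keeping the entry of $I_0$. We check that the result is an island.

- A set other than a former entry is split by going down to a highest island that meets it. A new variable is reached through $e$.
- Let $P$ be the entry of a merged island $I\neq I_0$. A chain from the entry of $I_0$ reaches a single variable of $e$ without entering the subtree of $I$. A chain from $P$ reaches another single variable of $e$ within that subtree. The first chain, $e$, and the reverse of the second chain split $P$.

Each step covers a new variable or reduces the number of islands. So we obtain a decomposition in polynomial time. Assume that the position is not lost. We prove the sign conditions, all of which are easy to test.

Let $(p\vee q)$ be obtainable by forcing on the entry of an island $I$. Consider a clause inside $I$ that has the variable $p$ but not $q$. Some chain from the entry splits its two other variables. By (C) that chain starts from $q$, so it forms a bridge with the clause. By (B) the clause contains the literal $p$. This gives (i). It also shows that only one clause is obtainable on the entry of a proper island.

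Now let $I$ not be plain. By (A) it is not a top island. Take a shortest rooted chain ending with its entry $P$, and let $\{a,b\}$ be the penultimate pair. Suppose that some clause over $P$ had its third variable outside $\{a,b\}$. That variable would be off the chain, and (A) would make all clauses over $P$ agree. So every clause over $P$ lies on $P\cup\{a\}$ or $P\cup\{b\}$. Each of them is obtainable, hence $I=P$. If only one of the two edges exists, we have (ii).

Otherwise take disagreeing clauses on the two edges. A rooted chain splitting $\{a,b\}$ would let Falsifier shorten one of them and keep the other, contrary to (A). So $\{a,b\}$ is an entry. Let $(a\vee b)$ be obtainable on it. If the two clauses contain $a,\neg b$ or $\neg a,b$, one forcing move gives (A). If they contain $\neg a,\neg b$, there are two cases.

- They are $(\neg a\vee p\vee q)$ and $(\neg b\vee p\vee\neg q)$. She plays $\neg p$, and every reply leaves a unit clause or a manriki.
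- They are $(\neg a\vee p\vee q)$ and $(\neg b\vee\neg p\vee\neg q)$. Every move by Satisfier on these four variables leaves a unit clause, (M) or (A). She waits, as in the proof of (A).

So the two clauses contain $a$ and $b$. In particular, only one clause is obtainable on $\{a,b\}$, so that island is plain. ∎

### 3.2 From islands to strategies

**Lemma 3.2.** *Take such a decomposition, and let $R$ be the set of variables on chains from some chosen 2-clauses. Suppose that the formulas of the proper islands in $R$ are robust. Then $R$ is a robust part, and Satisfier can also satisfy the roots of its plain islands. The trace on $R$ stays robust if a literal of one of these roots is played.*

*Proof.* The set $R$ is a union of islands. Each clause meeting it lies inside one of them or is over one of their entries. Satisfier answers in the island where Falsifier plays. In a plain island he uses its robust strategy. In any other island whose clauses all contain $(p\vee q)$ or $(\neg p\vee\neg q)$, he gives $p$ and $q$ opposite values.

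The only remaining kind of island has exactly two clauses, $(a\vee p\vee q)$ and $(b\vee p\vee\neg q)$. If she plays on $q$, he plays $p$. If she plays $p$, he assigns $q$ arbitrarily. Suppose that she plays $\neg p$. If $a$ or $b$ is already true, he satisfies the remaining clause with $q$ or $\neg q$. Otherwise $a$ and $b$ are both unassigned. He plays $a$, and pretends in the parent island that this answered $\neg b$. From then on he treats $(b\vee\neg q)$ as a separate plain island. The pretence is harmless by (i).

When he has no answer to make, he moves in an unfinished plain island as if she had passed. If there is none, he takes a highest unfinished island. Its parent is fully assigned, so by (ii) or (iii) its surviving clauses agree, and one move satisfies them all.

Finally, playing the literal $p$ of a root $(p\vee q)$ is the forced answer to an imaginary move $\neg q$. This pretence is harmless for the same reason. ∎

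Let $J$ be an island formula with root $(a\vee b)$. Its *successors* are $J[\neg a,b]$ and $J[a,\neg b]$. In $J[x,y]$ we allow $y$ to be a pass, and we call a clause *new* if $x$ or $y$ has shortened it.

**Lemma 3.3.** *Suppose that for every literal $x$ there is a $y$ such that some robust part of $J[x,y]$ contains the variables of all new clauses, none of which is empty. Then $J$ is robust.*

*Proof.* The reply to $\neg a$ must be $b$, and the reply to $\neg b$ must be $a$. The two corresponding robust parts contain all chains leaving $a$ and $b$ respectively, so together they cover all other variables. Remove its robust part from one successor. What remains is a subformula of the other robust trace. Hence both successors are robust.

We show by induction on $|S|$ that the formula $J_S$ of the clauses inside $S$ is robust.

Suppose that Falsifier passes. If $S$ contains $a$ or $b$, Satisfier plays that literal. Up to lengthening clauses and adding an unused variable, this leaves a subformula of a successor. Otherwise $J_S$ is already a subformula of a successor.

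Suppose that she plays $x$, and let $y$ be the given reply. If $y$ is on $S$, he plays it. Removing the robust part leaves $J_{S'}$ for a smaller set $S'$, so the position is robust. If $y$ is not on $S$, the same argument shows that $J_S[x]$ is robust, so he wins it as first player. ∎

**Proposition 3.4.** *The following are equivalent: (1) the position is calm; (2) the procedure of Proposition 3.1 succeeds and all proper islands have robust formulas. Under (H), Falsifier wins every position that is not calm, if she is to move.*

*Proof.* Lemma 3.2 gives (2) ⇒ (1). If the position is calm, the clauses meeting its robust part form a robust formula. The procedure inspects no other clause, so it succeeds. Each plain island can be reached by forcing, so its formula is robust.

Now suppose that Satisfier wins the ordinary game. We prove (2) by induction on the number of variables. The procedure succeeds. By forcing, he wins the ordinary game on each island formula $J$, with suitable unused variables. Each move $x$ on $J$ has a winning reply $y$, which we regard as a pass if it is outside $J$. By induction $J[x,y]$ is calm, so Lemma 3.3 applies. ∎

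### 3.3 Statement of the main results

**Theorem 3.5.** *Under (H), the winner of the unordered game on a 3-CNF formula, and a winning move if one exists, can be found in polynomial time, whichever player starts.*

For a set $Z$ of variables, let $\phi_Z$ consist of the clauses inside $Z$. A literal $x$ on $Z$ is *safe in $Z$* if $\phi_Z[x]$ is calm. A *trap* is a nonempty set with no safe literal. By Proposition 3.4, Satisfier loses if he is the first to play in a trap.

**Theorem 3.6.** *Let $\phi$ have $n\ge2$ variables and only 3-clauses, and assume (H). Satisfier wins as second player if and only if:*

(i) *every literal $x$ has a reply $y$, on another variable, such that $\phi[x,y]$ is calm; and*

(ii) *there is no trap $Z$ with $n-|Z|$ odd.*

**Theorem 3.7.** *For every $r$ there is a 3-CNF formula that Falsifier wins, although Satisfier can prevent every obstacle for $r$ rounds. In it, each variable occurs at most twice, and two clauses share at most one variable.*

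## 4 Structural preliminaries

In this section $J$ is a robust island formula with root $(a\vee b)$. A *root chain* is a chain from $\{a,b\}$ in $J$. No edge contains $\{a,b\}$, and every other pair is split by a root chain. A *winning reply* is one that leaves a robust position.

### 4.1 Joining chains

Let $Z$ be a chain with edges $e_1,\dots,e_k$ and junctions $u_1,\dots,u_k$. Let $F$ be a chain whose last pair $X$ is its first to meet these edges, and let $e_j$ be the last edge meeting $X$. Then $F$ can be continued by $e_j,\dots,e_k$, unless $X\subset e_j$. We call this *joining* $F$ to $Z$.

In the exceptional case, $u_j\in X$ whenever $j<k$. If $u_j\in X$, then $e_j$ and the last edge of $F$ form a cycle of length 2 with junction $u_j$. This will usually contradict (C).

Similarly, a chain stopped at its contact with a cycle of length at least 3 can be continued within the cycle until it meets any prescribed pair of variables of the cycle.

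### 4.2 Thick steps

A *thick step* $(g;p,q)$ is a root chain with last edge $\{g,p,q\}$ and last pair $\{p,q\}$, together with a bridge from $p$ to $q$ that avoids the earlier pairs. We call $g$ its *parent*. We name literals so that the last clause is $(g\vee p\vee q)$. By (B), the ends of the bridge contain the literals $p$ and $q$.

**Lemma 4.1.** *Let $(g;p,q)$ be a thick step.*

(a) *A winning reply to $\neg p$ can only be $g$ or $q$, and symmetrically for $\neg q$. At least one of $J[\neg p,g]$ and $J[\neg q,g]$ is robust.*

(b) *Every root chain that meets $\{p,q\}$ contains $g$, in the pair of contact or earlier.*

(c) *The literal $\neg g$ does not occur in $J$.*

*Proof.* (a) After $\neg p$, the clause $(g\vee q)$ forms one manriki along the root chain and another along the bridge. They share only $g$ and $q$.

Take a root chain splitting $\{p,q\}$. Its last clause is shortened in one of $J[\neg p,q]$ and $J[p,\neg q]$, where it forms a manriki with the root. So for one of the two moves, the winning reply is $g$.

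(b) Let $Z$ be a root chain that avoids $g$ and stops at its contact with $\{p,q\}$. If the contact is the whole pair, then $Z$ is a thick step with bridge $\{g,p,q\}$. By (a) for this step, $g$ is never a winning reply, a contradiction.

So $Z$ splits the pair, say at $p$. Its last clause cannot contain the literal $p$, since $\neg p$ would then create a manriki avoiding $g$ and $q$. Hence that clause contains $\neg p$. So $p$ is not a winning reply to $\neg q$, and $J[\neg q,g]$ is robust.

In that position the bridge, read from $q$, gives a rooted chain. There is no manriki, so the first pair of $Z$ that meets this chain is one of its pairs. If it is the last one, (A) fails. Otherwise we switch there from $Z$ to the bridge. We get a root chain that avoids $g$ and splits $\{p,q\}$ with the literal $p$ in its last clause. This was just excluded.

(c) This is known for $g\in\{a,b\}$. Otherwise choose a clause $c$ containing $\neg g$, and a root chain $Z$ splitting its two other variables, with $Z$ as short as possible.

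Suppose that $Z$ contains $g$. By (C), $g$ is not a junction of $Z$. By (A) or (B), the clause by which $Z$ reaches $g$ then also contains $\neg g$. A shorter chain splits its two other variables, a contradiction.

So $Z$ avoids $g$, and by (b) it avoids $p$ and $q$. Say $J[\neg p,g]$ is robust. If $c$ avoids $p$, then $Z$ and $c$ form a manriki in that position. If not, $Z$ extended by $c$ ends with the pair $\{g,p\}$, over which $(g\vee p\vee q)$ contradicts (A). ∎

**Lemma 4.2.** *Let $(z;s,t)$ be a thick step whose bridge is a single edge $\{k,s,t\}$. Let $Z$ be a root chain splitting $\{s,t\}$. Then $Z$ avoids $k$. It also avoids every chain from $k$ that avoids $s$, $t$, $z$ and the pairs of $Z$ preceding $z$.*

*Proof.* Say $Z$ splits the pair at $s$. By Lemma 4.1(b), $Z$ contains $z$, and $k$ does not precede $z$ on $Z$. By (C), $z$ is not a junction of $Z$.

Suppose that either assertion fails. Joining then gives a bridge from $k$ to $s$ that avoids $z$ and $t$ and ends with the last edge of $Z$. The exceptional case of joining is excluded by (C).

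If the last clause of $Z$ contains $s$, then $t$ is not a winning reply to $\neg s$. So $J[\neg s,z]$ is robust, although the bridge gives a manriki with $(t\vee k)$. If it contains $\neg s$, then $J[\neg t,z]$ is robust, although $(s\vee k)$ and the bridge contradict (B). ∎

### 4.3 Guards of cycles

**Lemma 4.3.** *Every cycle $D$ of length at least 3 in $J$ has a variable $g$, its* guard, *that occurs with only one sign in $J$ and belongs to the contact of every root chain meeting $D$. It is $a$, $b$ or an outer variable.*

*Proof.* If $D$ contains $a$ or $b$, take that variable. Otherwise, suppose that some root chain has a one-variable contact $\{g\}$. By (C), $g$ is outer. Adding its edge gives a thick step with parent $g$. Any root chain meeting $D$ can be continued to the last pair of this step, so Lemma 4.1 concludes.

Assume therefore that all contacts are pairs. We derive a contradiction. A root chain stopped at its contact is now a thick step. Take a shortest one, $Z$, with contact $X$, parent $z$ and penultimate pair $\{z,z'\}$.

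A root chain splitting $X$ has some contact $X'\ne X$. It contains $z$ by Lemma 4.1(b), but not as a junction, by (C). So the parent of $X'$ is not $z$. That parent lies on $Z$ by Lemma 4.1(b), and it is $z'$ by minimality.

Forcing along $Z$ and using Lemma 4.1(c), we obtain a robust position containing $D$ and the clauses
$$(z\vee z'),\qquad (z\vee X),\qquad (z'\vee X').$$
By Lemma 4.1(a), it stays robust after $\neg v$ and $z$ for some $v\in X$. The symmetric statement holds for $X'$ and $z'$.

Fix one clause on each edge of $D$. By (A) and (B), a variable of $X$ has the same sign in $(z\vee X)$ as in each of its clauses on $D$. There is one possible exception: if $X$ consists of a junction $s$ and the outer variable of an edge at $s$, then $s$ may be alternating. The same applies to $X'$.

**1) $X$ and $X'$ share no outer variable.** Otherwise Falsifier falsifies it. Two new 2-clauses overlap $(z\vee z')$, so Satisfier must play $z$ or $z'$. The surviving one forms a manriki with the 2-clause created on $D$.

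**2) One of $X,X'$ contains a junction.** Otherwise they consist of four outer variables. By (B) in the position after $\neg v$ and $z$, the junctions on the edge of $v$ are not alternating. Falsifier falsifies one of them instead, and Satisfier must reply on some variable $g$ of $D$.

The chains along $D$ from the two new 2-clauses reach the outer variable of every edge avoiding $g$. So one of $X,X'$ avoids $g$ and has a variable that is reached. This gives a manriki with $(z\vee z')$.

**3) Say $X=\{s,t\}$, where $s$ is a junction.** If $t$ were also a junction, neither would be alternating, and $\neg v$ followed by $z$ would leave a manriki around $D$. So $t$ is outer.

If $s$ is not alternating, the only possible winning reply to $\neg s$ is $t$. If $s$ is alternating, the only possible winning reply to $\neg t$ is $s$, because $z$ or $z'$ would leave (B). In either case we get a robust position in which $(z\vee z')$ survives. In it, rooted chains running away from $s$ along $D$ cover all variables of $D$ other than $s$ and $t$.

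The pair $X'$ avoids $t$ by 1). It also avoids $s$. Indeed, it cannot consist of two junctions, so by the sign rule its clause would have been shortened, and would overlap $(z\vee z')$.

Since there is no manriki, $X'$ is a pair of one of those chains. Thus $X'=\{s',t'\}$ lies in an edge $\{k',t',s'\}$ of $D$, traversed from the junction $k'$ to the junction $s'$. By symmetry, $X$ lies in an edge $\{k,t,s\}$, and going around $D$ we meet $s,k',s',k$ in this order.

As $D$ has length at least 3, we cannot have both $k'=s$ and $k=s'$. By symmetry assume $k'\neq s$. After $\neg v$ and $z$, the edge $\{k,t,s\}$ gives a 2-clause containing $k$. Going backwards from $k$, we reach the junction $s'$ of the cycle formed by $\{k',t',s'\}$ and $\{z',t',s'\}$. This contradicts (C). ∎

## 5 Proofs of the main results

### 5.1 Proof of Theorem 3.7

Take a variable $x_{ij}=x_{ji}$ for each edge of $K_4$. For each vertex $i$, take a clause $C_i$ on its three incident variables, where $x_{ij}$ is positive in $C_i$ if and only if $i<j$. Add $h$ disjoint positive 3-clauses on new variables, with $h$ odd and $h\ge r$.

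Let $\{i,j,k,l\}=\{1,2,3,4\}$. A move on $x_{ij}$ satisfies one clause, say $C_i$, and shortens $C_j$ to $\{x_{jk},x_{jl}\}$. Then $C_k,C_l$ form a bridge with the wrong sign at both ends, so (B) applies. Thus Satisfier loses if he is the first to play on $K_4$. There are $3h$ other variables, an odd number, so Falsifier wins by playing only those until he does.

For the first $r$ rounds, Satisfier can answer each move outside $K_4$ by another one. He satisfies the clause just shortened, if there is one, and otherwise plays any positive literal there. If Falsifier is the first to play on $K_4$, as above, he uses $x_{ik}$ to satisfy $C_k$. He then pairs $\{x_{jk},x_{jl}\}$ to satisfy $C_j$, and $\{x_{kl},x_{il}\}$ to satisfy $C_l$.

After each of these rounds there is at most one 2-clause and no smaller clause. So there is no obstacle. ∎

### 5.2 Proof of Theorem 3.6

If (i) fails, Falsifier wins by Proposition 3.4. If (ii) fails, she plays outside the trap until Satisfier enters it, and wins in the same way.

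Assume (i) and (ii). By Lemma 2.1(b), a calm position may be replaced by some $\phi_Z$ with extra unused variables. We show that from such a position Satisfier can always end the round in a calm position.

Suppose that Falsifier plays $x$. If $x$ and its reply $y$ from (i) are both on $Z$, he plays $y$. Otherwise the position is already calm. Replace it by $\phi_{Z'}$ with extra unused variables, and let him play an extra variable if there is one. If there is none and the game is not over, then $n-|Z'|$ is odd, since it is his turn. So $Z'$ is not a trap, and he plays a safe literal. ∎

### 5.3 Proof of Theorem 3.5 assuming Lemma 5.1

An island $M$ with root $\beta$ is *accessible* in an island formula $J$ if Falsifier can obtain $\beta$ by forcing along a root chain of positive length whose earlier pairs avoid $M$. If $M$ is proper, that chain gives a thick step. We identify a plain island with its formula.

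**Lemma 5.1.** *Let $J$ be a robust island formula and $x$ a literal. There is a $y$, possibly a pass, such that $J[x,y]$ is robust and every proper island $M$ reached by a chain from a new clause satisfies one of the following:*

- *$M$ is accessible in $J$;*
- *$M$ has no thick step, and $J$ has one.*

#### 5.3.1 Testing robustness

**Proposition 5.2.** *Robustness of an island formula $J_0$ can be decided in polynomial time. Hence so can calmness.*

*Proof.* Let $J_0$ have $n$ variables and $m$ clauses. Start with the family $\mathcal A=\{J_0\}$. For each member, decompose its two successors and add their proper islands to $\mathcal A$. Reject if a decomposition fails or if $|\mathcal A|>3mn+1$.

Say that an island formula $J$ *passes with* a class $\mathcal K$ if every literal $x$ has a $y$ such that the decomposition of $J[x,y]$ succeeds and all proper islands reached from new clauses belong to $\mathcal K$. Call $J$ *simple* if it passes with the empty class.

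Accept if every $J\in\mathcal A$ passes with the following class: the simple islands, and the islands contained in a smaller member of $\mathcal A$ with the same root. All of this takes polynomial time.

By Lemmas 3.2 and 3.3, an island that passes with a class of robust islands is robust. So simple islands are robust. By induction on size, acceptance implies that every member of $\mathcal A$ is robust.

Conversely, let $J_0$ be robust. Then so are all members of $\mathcal A$, and their successors have decompositions.

We first bound $|\mathcal A|$. By construction, each member other than $J_0$ comes with a root chain of $J_0$ that ends with its entry and otherwise avoids it. Suppose that the chains $Q_1,Q_2$ of two members $M_1,M_2$ have the same last two pairs and the same last edge. Let $u$ be their last junction.

If an earlier pair of $Q_2$ met $M_1$, it would precede the pair of $u$. Continue $Q_2$ from its contact by a reversed chain of $M_1$. We would reach the entry of $M_1$ without $u$, contrary to Lemma 4.1(b). So the earlier pairs of $Q_2$ avoid $M_1$. Containment, applied at each stage of the construction of $M_2$, gives $M_1\subseteq M_2$. By symmetry $M_1=M_2$. There are at most $3mn$ choices for the last edge and the penultimate pair, which gives the bound.

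Next, a proper island accessible in $J\in\mathcal A$ is contained in a smaller member with the same root. Indeed, by containment it lies in an island of a successor of $J$. It either has the same root as that island or is accessible in it by a shorter chain, and we use induction.

Finally, a robust island without a thick step is simple, by Lemma 5.1 applied to that island. Lemma 5.1 applied to the members of $\mathcal A$ now shows that the algorithm accepts. The assertion on calmness follows from Proposition 3.4. ∎

#### 5.3.2 Finding traps

Let $\phi$ have only 3-clauses and satisfy condition (i) of Theorem 3.6. For a trap $Z$ we use two facts.

- **(T1)** If $\phi[x,y]$ is calm, then $x$ is on $Z$ if and only if $y$ is. Otherwise one of the two literals would be safe in $Z$.
- **(T2)** In a formula containing $\phi_Z$, no robust part meets $Z$. Otherwise it would restrict to a nonempty robust part of $\phi_Z$, where a winning first move is safe in $Z$.

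**Lemma 5.3.** *If $Z\subseteq Z'$ are traps, then $Z'\setminus Z$ has even size or contains a trap of the same parity as itself.*

*Proof.* By (T1) we may work in $\phi_{Z'}$. We use induction on $|Z'\setminus Z|$. Call a clause *crossing* if it meets both $Z$ and its complement. If there is none, $Z'\setminus Z$ is empty or a trap.

Falsify a literal outside $Z$ in a crossing clause. By (T1) and (T2), a calm reply lies outside $Z$ and satisfies the clause. So the clause is $(z\vee p\vee q)$ with only $z$ on $Z$. Moreover, $\phi[\neg p,q]$ and $\phi[p,\neg q]$ are calm, and in both no chain from a new clause reaches $Z$.

Suppose that two crossing clauses disagree on $\{p,q\}$. The second must be satisfied in both of these positions, so it contains $\neg p$ and $\neg q$. Every literal on $p$ or $q$ then creates a 2-clause meeting $Z$. By (T2), $Z\cup\{p,q\}$ is a trap, and induction concludes.

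Otherwise we derive a contradiction. Let $\psi=\phi_{Z'\setminus Z}$. For each crossing clause $(z\vee p\vee q)$, the formula $\psi\wedge(p\vee q)$ is calm, because the reply to $\neg z$ is on $Z$. Fix one such clause, and let $S$ be the union of the islands of $\psi\wedge(p\vee q)$.

Let $(z'\vee p'\vee q')$ be a crossing clause meeting $S$. Suppose that a chain from $\{p,q\}$ splits $\{p',q'\}$. Read backwards and extended by the fixed clause, it would lead from a new clause to $z$ in one of $\phi[\neg p',q']$ and $\phi[p',\neg q']$. This is impossible, so $\{p',q'\}$ is an entry.

By (A) in $\psi\wedge(p'\vee q')$, and since crossing clauses over the same pair agree, its island is plain with root $(p'\vee q')$. Lemma 3.2 now shows that $S$ is a robust part of $\phi_{Z'}$. This contradicts (T2) for $Z'$. ∎

*Proof of Theorem 3.5.* By trying all first moves, it suffices to decide the outcome when Falsifier starts. If the formula is not calm, she wins. Otherwise we delete the clauses meeting its islands, as Lemma 2.1(b) allows. Only 3-clauses remain, and we test condition (i) of Theorem 3.6 with Proposition 5.2. It remains to decide whether there is a trap of a given parity.

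A union of traps is a trap. The largest trap inside a set is found by repeatedly deleting a variable that has a safe literal. By trying further deletions we find a minimal trap. Greedily extract disjoint minimal traps $Z_1,\dots,Z_t$ until the remaining variables contain no trap.

We claim that every trap $E$ has the parity of a nonempty union of the $Z_i$. This decides the question. We use induction on $t$, which deals with the traps avoiding $Z_1$. So let $E$ meet $Z_1$.

The set $Z_1\setminus E$ contains no trap, by minimality. Lemma 5.3 for $E\subseteq E\cup Z_1$ shows that its size is even. Hence
$$|E|\equiv|Z_1|+|E\setminus Z_1|\pmod 2.$$
By Lemma 5.3 for $Z_1\subseteq E\cup Z_1$, the set $E\setminus Z_1$ has even size or has the parity of a trap avoiding $Z_1$. The claim follows by induction. ∎

### 5.4 Proof of Lemma 5.1

Let $(a\vee b)$ be the root of $J$. If $x$ is on $a$ or $b$, choose $y$ so as to obtain a successor. Its proper islands are accessible. So assume that $x$ is on another variable.

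An *active route* is a root chain whose last pair contains the variable $x$ and whose last edge carries a clause containing $\neg x$.

In a robust position $J[x,y]$, call a variable *old* if it lies on a chain from $(a\vee b)$. There are none if $y$ satisfies that clause. Call a variable *private* if it lies on a chain from a new clause and is not old. Each island is entirely old or entirely private. The pairs of a rooted chain leading to a private island are private. Old islands reached from new clauses are accessible, so only private islands need attention.

#### 5.4.1 Choosing the reply

**Claim 1.** *Let $G$ be empty, or consist of one literal, not on $a,b,x$, whose negation does not occur in $J$. Suppose that no active route avoids $G$. Then the variables on root chains avoiding $x$ and $G$ form a robust part $R$ of $J[x,G]$.*

*Proof.* The set $R$ is the union of the islands of the robust formula $J-(\{x\}\cup G)$. No root chain of that formula splits a new 2-clause, since it would extend to an active route. So a new 2-clause meeting $R$ lies on an entry. By (A), it agrees with every clause obtainable there, so it is the root of a plain island. Apply Lemma 3.2. ∎

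**Suppose first that there is no active route.** We show that a pass works. Take a root chain $Z$ whose last pair $\{x,o\}$ contains $x$. Forcing along $Z$ gives the clause $(x\vee o)$. Keep this clause and the clauses of $J$ avoiding the earlier pairs of $Z$. This formula is robust, and it stays robust when $x$ is played, by Lemmas 3.2 and 2.1.

The earlier pairs of $Z$ lie in the set $R$ of Claim 1, with $G$ empty. So $J[x]-R$ is a subformula of that robust position, and $J[x]$ is robust.

Let $M$ be a private proper island, reached by a chain from a new clause. This chain and $M$ avoid the earlier pairs of $Z$, which are old. They avoid $o$ by (B), since the chain begins with a clause containing $\neg x$. Appending the chain to $Z$ shows that $M$ is accessible.

**From now on, fix an active route $Z_0$.** It gives a manriki after $x$, so every winning reply lies on it. Choose a winning reply $y$ with as few private variables as possible. Let $\{y,o\}$ be its pair on $Z_0$. The preceding pairs are old.

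If $o\ne x$, the clause by which $Z_0$ reaches $\{y,o\}$ contains the literal $y$. Otherwise a manriki or a unit clause would remain. So the argument of the previous paragraph shows that a private proper island reached from a clause shortened by $y$ is accessible. This is also true if $o=x$, since then no chain of $J[x,y]$ meets $o$.

It remains to consider an *$x$-chain*: a chain from $x$ whose first clause contains $\neg x$ and whose pairs are private.

#### 5.4.2 Locating the guards

**Claim 2.** *Let $Q$ be an $x$-chain with last edge $e=\{u,p,q\}$ and last pair $\{p,q\}$. Let $C$ be a bridge from $p$ to $q$ of length at least 2, on private variables, that avoids the earlier pairs. Then the guard $g$ of the cycle $D=C\cup\{e\}$ in $J$ is $u$ or $o$.*

*Proof.* Suppose not. If $a$ or $b$ is private, it is $o$. So $g$ is a private outer variable of $C$. We first show that every root chain containing $x$ contains $g$.

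Take a root chain avoiding $g$, stopped at its contact with $Q$. It cannot meet $D$, and it cannot be joined to $Q$, since it would then meet $D$ without $g$. So we are in the exceptional case of joining. Its last edge is $\{z,s,t\}$, and $Q$ passes through an edge $\{s,t,k\}\neq e$ from the junction $s$ to the junction $k$.

Here $z\neq x$. If also $z\neq y$, then $J[x,y]$ contains (C), or contains two overlapping 2-clauses when $s=x$, by (A). So $z=y$. Thus $(y;s,t)$ is a thick step, and every root chain meeting $\{s,t\}$ contains $y$.

It follows that no root chain avoiding $y$ contains $x$. Indeed, we could join such a chain to the part of $Q$ ending with $\{s,t,k\}$ and so reach $\{s,t\}$. As just seen, an earlier exceptional case would require an edge containing $y$.

Let $Z$ be a root chain splitting $\{s,t\}$. Its pairs preceding $y$ avoid $x$, so they are old. Consider the chain from $k$ that follows $Q$ and then follows $C$ up to $g$. It is private and avoids $s$ and $t$. By Lemma 4.2, $Z$ avoids it. Then $Z$, the edge $\{s,t,k\}$ and the rest of $Q$ form a root chain that meets $D$ without $g$. This is a contradiction.

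So every active route contains $g$. In particular $o\neq x$, since otherwise $Z_0$ would avoid $g$. Let $g$ denote the literal that occurs in $J$, and apply Claim 1 with $G=\{g\}$. Its set $R$ contains $y$, by the initial part of $Z_0$. Hence $J[x,g]-R$ is a subformula of $J[x,y]$, and $g$ is a winning reply.

Let $w$ be private for the reply $g$. It is reached from $x$ by a chain avoiding $R$, and so avoiding $y$. It is not old for $y$: a root chain to $w$ avoiding $x$ must contain $g$, which is not old for $y$. So $w$ is private for $y$. Since $g$ itself was private for $y$, the reply $g$ has fewer private variables. This contradicts the choice of $y$. ∎

Now let $M$ be a private proper island with root $(p\vee q)$, reached by an $x$-chain $Q$ with last edge $e=\{u,p,q\}$. Every bridge from $p$ to $q$ in $M$ forms a cycle with $e$, whose guard is $u$ or $o$.

#### 5.4.3 Finishing the proof when some guard is $u$

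We show that $M$ is accessible. Stop a root chain at its contact with $M\cup\{u\}$. If the contact is $\{p,q\}$, then $M$ is accessible, by (A). Any other contact contains $u$. Otherwise a reversed chain of $M$ would continue it to $\{p,q\}$, meeting the cycle without its guard. If the contact is $\{u\}$, we append $e$ and are done.

So suppose that every contact is a pair $\{u,u_0\}$ with $u_0\in M$. This is not $\{a,b\}$, because a private root variable is paired with $y$, and $u\ne y$. A root chain splitting $\{u,u_0\}$ has a different contact $\{u,u_1\}$. For $i=0,1$, let $z_i\notin M$ be the last junction of the chain with contact $\{u,u_i\}$.

Each pair $\{u,u_i\}$ has a bridge through $M$ that ends with $e$. By (B), the last clauses of the two chains have the same literal on $u$ as the clause on $e$. Falsifier falsifies this literal. Each clause $(z_i\vee u_i)$ forms one manriki with the root of $J$, and another with $(p\vee q)$ inside $M\cup\{z_i\}$.

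So the reply lies in $\{z_i,u_i\}$ for both values of $i$, which forces $z_0=z_1$. But then $z_0$ is a junction of the cycle formed by $\{z_0,u,u_0\}$ and $\{z_0,u,u_1\}$. This contradicts (C).

#### 5.4.4 Finishing the proof when every guard is $o$

Now $o$ lies on every bridge of $M$ from $p$ to $q$. The part of $Z_0$ ending with $\{y,o\}$ meets $M\cup\{u\}$ only in $o$. By (C):

> (∗) $o$ is not a junction of any cycle inside $M\cup\{u\}$.

So $o$ is an outer variable of a cycle, and appending its edge to that part of $Z_0$ gives a thick step of $J$. It remains to show that $M$ has no thick step. Suppose that it has one.

**We may take its parent in $\{p,q\}$.** For a variable $g$ of $M$, let $K(g)$ be the set of variables $w$ such that every root chain of $M$ containing $w$ contains $g$ in the same pair or earlier. Choose a thick step of $M$ whose parent $g$ has $K(g)$ maximal.

Take a root chain $L$ of $M$ that splits the last pair of this step. By Lemma 4.1(b) and (C), $L$ contains $g$ in a pair $\{g,g'\}$, and $g$ is not a junction of $L$. The rest of $L$ and the last edge of the step form a bridge from $g'$ to $g$. If $\{g,g'\}\neq\{p,q\}$, we obtain a thick step with some parent $z$. Lemma 4.1(b) gives $K(g)\subseteq K(z)$, while $L$ shows that $z\notin K(g)$. This contradicts maximality.

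So we may assume that the step is $(q;p',q')$, with edge $e'=\{q,p',q'\}$ and bridge $C'$, and that $L$ leaves the root from $p$. Then $L$ and $e'$ form a bridge of $M$, which contains $o$. By (∗), $o\notin\{p,q,p',q'\}$, and $o$ is not a junction of $L$. Let $h$ be the edge of $L$ containing $o$. Following $Z_0$ to $o$, then $h$, then the rest of $L$, we get a root chain $W$ of $J$ that avoids $q$ and splits $\{p',q'\}$.

**Case 1: $C'$ is a single edge $\{w,p',q'\}$.** By Lemma 4.2 in $M$, $L$ avoids $w$. So $W$ reaches a junction of the cycle formed by $C'$ and $e'$, and avoids its other variables. This contradicts (C).

**Case 2: $C'$ has length at least 2.** Apply Claim 2 to $Q$ extended by $e'$. The guard of $C'\cup\{e'\}$ is $q$ or $o$, and $W$ rules out $q$. So $o$ is the outer variable of an edge $h'$ of $C'$. Let $X$ be the first pair of $L$ that meets $C'$.

Suppose that $o\in X$. Then $X\subset h$, and $h\ne h'$ because the junction leading to $X$ is not on $C'$. If the other variable of $X$ is on $C'$, then $h$ and a part of $C'$ form a cycle with junction $o$. If it is not, follow $L$ to $o$, then $C'$ to $p'$ or $q'$, then $e'$ and $e$. This is again a cycle with junction $o$. Both contradict (∗).

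So $o\notin X$. Deleting $h'$ from $C'$ leaves two arcs, possibly single variables, which end in $p'$ and $q'$. Choose an arc that meets $X$. If $X$ contains $p'$ or $q'$, then $L$ ends there. Otherwise join $L$ to that arc, directed away from $o$. The exceptional case of joining is excluded by (C), because $Z_0$, $h'$ and the arc form a root chain of $J$.

In either case, adding $e'$ gives a bridge of $M$ that avoids $o$. This contradiction completes the proof of Lemma 5.1, and with it the proof of Theorem 3.5. ∎

## 6 Conclusion

Polynomial-time solvability in width 3 does not depend on the absence of negations when Falsifier moves last. Negations do change the structure of the game. By Theorem 3.7, no bounded search for obstacles decides it, and Theorem 3.6 identifies the missing condition as a trap of the right parity. We have not tried to optimize the running time, and we claim no speed-up on positive formulas.

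The case in which Satisfier moves last and the formula has a double clash remains open. There the pair $(a\vee b)\wedge(\neg a\vee\neg b)$ is no longer a win for Falsifier. Statements (A) and (C) fail, and Section 4 depends on both. Our counterexample has an odd number of variables, so the obstacle characterization also remains open for an even number of variables.
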